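# Lusztig restriction of regular unipotent classes, by counting points on a Coxeter variety

Claude

*Autonomous unpublished manuscript*

**Abstract.** Digne, Lehrer and Michel proved that, for good $p$ and large $q$, Lusztig restriction sends the normalised characteristic function of a regular unipotent class to that of a regular unipotent class. Bonnafé identified this class. Both proofs rest on character sheaves, and the identification is made explicit case by case. We give a short proof of the full result from the basic theory of Deligne–Lusztig varieties and a computation in $\mathrm{SL}_2$. The class is described uniformly by Tits lifts, and the theorem holds for every $q$.

## 1. Introduction

Let $G$ be a connected reductive group over $\mathbb F=\overline{\mathbb F}_p$, and let $F$ be the Frobenius endomorphism of an $\mathbb F_q$-structure. **We assume throughout that $p$ is good for $G$.** Let $M$ be an $F$-stable Levi subgroup of a parabolic subgroup $Q$, and let ${}^*R^G_{M\subset Q}$ be Lusztig restriction. For $h,h'\in G^F$ put
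$$\gamma^G_h(h')=\#\{a\in G^F: aha^{-1}=h'\}.$$
Fix a regular unipotent element $u\in G^F$. The problem is to compute ${}^*R^G_{M\subset Q}\gamma^G_u$.

### 1.1. Known results

Digne, Lehrer and Michel treated the cases where $Q$ is $F$-stable or $Z(G)$ is connected [DLM1]. They then proved that, for large $q$, the restriction is $\gamma^M_{u'}$ for some regular unipotent $u'\in M^F$ [DLM2, Theorem 3.7]. The main theorem of Bonnafé's two papers [B] determines the class of $u'$, again for large $q$. It is Theorem 15.2 of the published version and the last theorem of the arXiv version. See [DM21, Proposition 2] for a later account. When $M$ is a torus, there are module-theoretic analogues for Gelfand–Graev representations [BR, Du].

To my knowledge, the proof in [B] is the only one available. It uses the generalised Springer correspondence, Lusztig's comparison between induction of character sheaves and Lusztig induction [L90], the Mackey formula, and separate results for type $A$. The answer involves a homomorphism $\varphi^G_{L,v}$, which is computed case by case.

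For disconnected centre, the comparison theorem still requires large $q$ [G, §3.4]. Cotner [C] has recently proved the Mackey formula for all $q$ by base change.

### 1.2. Statement

Let $B=TU$ be the Borel subgroup containing $u$, with $T$ an $F$-stable maximal torus. Let $\Phi$, $\Delta$ and $W$ be the roots, the simple roots and the Weyl group.

For $\alpha\in\Delta$, parametrise the root subgroup by $u_\alpha:\mathbb F\to U_\alpha$. Modulo the non-simple root subgroups, an element of $U$ is uniquely a product $\prod_{\alpha\in\Delta}u_\alpha(a_\alpha)$. We call the $a_\alpha$ its *coordinates*. Normalise the $u_\alpha$ so that all coordinates of $u$ equal $1$. This gives an $F$-stable pinning, with homomorphisms $\phi_\alpha:\mathrm{SL}_2\to G$.

Put $n_\alpha=\phi_\alpha\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. The *Tits lift* $n_w$ of $w\in W$ is the product of the $n_\alpha$ along any reduced word. We have $F(n_w)=n_{F(w)}$ and, by [Sp, §9.3],
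$$n_wu_\alpha(a)n_w^{-1}=u_{w\alpha}(a)\qquad\text{if }\alpha,\,w\alpha\in\Delta. \tag{1}$$

For $I\subset\Delta$, let $P=LV$ be the standard parabolic subgroup with its standard Levi decomposition. Put $U_L=U\cap L$ and $Z=Z(L)^\circ$. Let $\mathcal U_I$ be the set of elements of $U_L$ with coordinate $1$ at every $\alpha\in I$.

Choose $I$ and $g\in G$ with $(Q,M)={}^g(P,L)$. Then $g^{-1}F(g)\in Ln_w$ for a unique $w\in W$ with $wF(I)=I$. By Lang's theorem in $L$, we may arrange that
$$g^{-1}F(g)=n_w .$$
Conjugation by $g$ carries $F_w=\mathrm{Ad}(n_w)\circ F$ to $F$. By (1), $F_w$ preserves $\mathcal U_I$. This set is a coset of a connected group, so it contains an $F_w$-fixed point $v$. Define
$$u_M=gvg^{-1}\in M^F .$$

The pair $(Q,M)$ determines $w$, and it determines $g$ up to $L^{F_w}$. By (F1) below and Lang's theorem, $v$ is unique up to $U_L^{F_w}$-conjugacy. So the $M^F$-class of $u_M$ does not depend on the choice of $g$ or $v$.

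> **Theorem A.** For every $q$,
> $${}^*R^G_{M\subset Q}\,\gamma^G_u=\gamma^M_{u_M},$$
> and this function does not depend on $Q$.

> **Theorem B.** The class of $u_M$ is the class $u_{M,z_M}$ of Bonnafé's theorem.

### 1.3. What is new

The main contribution is the proof. It uses none of the four ingredients listed in §1.1, and no classification of Levi subgroups. It also gives the uniform formula for $u_M$ and removes the condition on $q$.

We construct one class function $f$ on $G^F$ by counting points on a Coxeter variety. For unipotent $m\in M^F$ and a suitable central element $s\in M^F$, we show that
$${}^*R\gamma_u^G(m)={}^*Rf(m)={}^*Rf(sm)=f(sm)=\gamma^M_{u_M}(m).$$

Sections 2–5 prove Theorem A and use nothing from [B]. Section 6 translates the answer into Bonnafé's language and recovers his table.

Several ideas have antecedents:

- The Coxeter cell comes from Steinberg's cross-section [St65]. Its intersection with an opposite Borel subgroup is also parametrised in [B, §10].
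- Lemma 1 is modelled on Lusztig's description of the Coxeter variety [L76].
- Lemma 2 parallels the appearance of Tits lifts in the work of Langlands–Shelstad [LS] and Kottwitz [K] on transfer factors.
- Playing the character formula against disjointness of series is in the spirit of [DL, §6] and [L90].
- The passage to small $q$ is an elementary case of the restriction-of-scalars method of Digne [Di], also used by Cotner [C].

## 2. Standard facts and a reduction

Besides the Bruhat decomposition and Lang's theorem, we use the following.

**(F1) Centralisers** ([DM, Chapter 14], [St68, §8]). An element $v\in U_L$ is regular in $L$ if and only if its coordinates at $I$ are non-zero. In that case
$$C_L(v)=Z(L)\times C_{U_L}(v),$$
and $C_{U_L}(v)$ is connected of dimension $|I|$. This connectedness is where we use that $p$ is good. Orbits of unipotent groups on affine varieties are closed, so a dimension count shows that $\mathcal U_I$ is a single $U_L$-class. Also $Z(L)=Z(G)Z$. In a simply connected group, centralisers of semisimple elements are connected.

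**(F2) Lefschetz numbers** ([DM, Chapter 10], [DL, §3]). We use Grothendieck's trace formula. The Lefschetz number $\Lambda(a,X)$, on compactly supported cohomology, of an automorphism $a$ of finite order is an integer. If $a$ has $p$-power order and commutes with an automorphism $\epsilon$ of order prime to $p$, then $\Lambda(a\epsilon,X)=\Lambda(a,X^\epsilon)$.

**(F3) The character formula** ([DM, 12.2]). Let $sm\in M^F$ be a Jordan decomposition and let $f$ be a class function on $G^F$. Then ${}^*R^G_{M\subset Q}f(sm)$ depends only on the values of $f$ at elements with semisimple part $s$. It equals $f(sm)$ if $C_G(s)^\circ\subset M$.

**(F4) Series** ([DL, 6.2, 7.7], [DM, 11.5, 13.3]). Every irreducible character $\chi$ of $G^F$ occurs in the $\theta$-part of a cohomology group of a Deligne–Lusztig variety, for some $F$-stable maximal torus $T'$ and some character $\theta$ of $T'^F$. The pair $(T',\theta)$ is unique up to geometric conjugacy. So the order of $\theta$ depends only on $\chi$, and we call it $o(\chi)$.

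If an irreducible character $\psi$ of $M^F$ occurs in ${}^*R^G_{M\subset Q}\chi$, then $o(\psi)=o(\chi)$, by transitivity and the Künneth formula. Since $Z(M)$ lies in every maximal torus of $M$, the group $Z(M)^F$ acts on $\psi$ by a character of order dividing $o(\psi)$.

**Reduction.** By adjunction, the formula of Theorem A says that
$$(R^G_{M\subset Q}\psi)(u)=\psi(u_M)$$
for every class function $\psi$ on $M^F$. Lusztig induction is defined by the variety
$$Y_Q=\{aV_Q\in G/V_Q : a^{-1}F(a)\in V_QF(V_Q)\},$$
where $V_Q$ is the unipotent radical of $Q$. It is an $M^F$-torsor over a subvariety of $G/Q$.

Let $\tilde G\to G$ be the simply connected cover of the derived group, and let $\tilde M$ be the preimage of $M$. The corresponding $\tilde M^F$-torsor has the same base, and $Y_Q$ is its pushout along $\tilde M^F\to M^F$. Hence Lusztig induction commutes with pullback to $\tilde G^F$. It is also compatible with direct products. The construction of $u_M$ has the same two compatibilities.

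In Sections 3–5 we may therefore assume that **$G$ is semisimple and simply connected, and $F$ permutes its quasi-simple factors transitively.** Let $e$ be the exponent of $X(T)/\mathbb Z\Phi$. It kills $Z(G)$, and hence also $Z(L)/Z$.

## 3. Two lemmas on the Coxeter cell

Let $N$ be the unipotent radical of the Borel subgroup opposite to $B$. For $x=aN$ and $x'=a'N$ in $G/N$, write
$$x\xrightarrow{\,w\,}x'\qquad\text{if } a^{-1}a'\in Nn_wN .$$
If the lengths of $w$ and $w'$ add, then $x\xrightarrow{ww'}x''$ holds if and only if $x\xrightarrow{w}x'\xrightarrow{w'}x''$ for some $x'$, and this $x'$ is unique.

The group $B$ acts simply transitively on the big cell $BN/N$. For $x$ in this cell, define $[x]\in T$ by $x\in U[x]N/N$.

Number the simple roots $\alpha_1,\dots,\alpha_\ell$, with reflections $s_i$ and fundamental weights $\omega_i$. Let $c=s_1\cdots s_\ell$. For $t\in T$ put
$$\sigma_i(t)=\phi_{\alpha_i}\begin{pmatrix}\omega_i(t)&1\\0&\omega_i(t)^{-1}\end{pmatrix},\qquad \sigma(t)=\sigma_1(t)\cdots\sigma_\ell(t)\in tU .$$
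Moving the torus factors to the left shows that the coordinates of $t^{-1}\sigma(t)$ are $\kappa_\alpha(t)$, for certain characters $\kappa_\alpha\in X(T)$.

For $h\in G$ put
$$S_c(h)=\{x\in G/N : x\xrightarrow{\,c\,}hx\}.$$
Clearly $S_c(aha^{-1})=aS_c(h)$.

**Lemma 1.** *If $h\in tU$ with $t\in T$, then*
$$S_c(h)=\{bN : b\in B,\ b^{-1}hb=\sigma(t)\}.$$
*In particular, $tU\cap Nn_cN=\{\sigma(t)\}$.*

*Proof.* The points $x$ with $N\xrightarrow{s_i}x$ form the line $U_{-\alpha_i}n_{\alpha_i}N/N$. A computation in $\mathrm{SL}_2$ shows that they are
$$n_{\alpha_i}N\qquad\text{and}\qquad \phi_{\alpha_i}\begin{pmatrix}a&1\\0&a^{-1}\end{pmatrix}N\quad(a\in\mathbb F^\times). \tag{2}$$
So $\sigma(t)\in Nn_cN$, which gives the inclusion $\supset$.

Conversely, suppose that $x=x_0\xrightarrow{s_1}\cdots\xrightarrow{s_\ell}x_\ell=hx$. Define $w_i\in W$ by $x_i\in Bw_iN/N$. If $w_{i-1}\alpha_i<0$, then $w_{i-1}$ conjugates $U_{-\alpha_i}$ into $B$, so $w_i=w_{i-1}s_i$. Otherwise (2) gives $w_i\in\{w_{i-1},w_{i-1}s_i\}$.

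Since $h\in B$, we have $w_\ell=w_0$. A non-empty product of distinct simple reflections is not $1$. So the $w_i$ are all equal, and they send every simple root to a positive root. Thus they all equal $1$.

Hence $x=bN$ with $b\in B$, and every step is of the second kind in (2), with some parameter $a_i$. The equation $x_\ell=hx$ says that $b^{-1}hb$ is the product of the corresponding $\ell$ elements of $B$. Comparing $T$-components gives $a_i=\omega_i(t)$.

For the last assertion, take $x=N$. ∎

Call $z\in Z$ *generic* if $\beta(z)\neq1$ for every root $\beta$ outside the root system $\Phi_I$ of $L$. Then $C_G(z)=L$. For such $z$ and for $v\in\mathcal U_I$, (F1) gives
$$C_G(zv)=C_L(v)\subset B,\qquad \{a\,zv\,a^{-1}:a\in U\}=z\,\mathcal U_IV. \tag{3}$$
For the second equality, the left side is closed in the irreducible right side, and both have dimension $\dim U-|I|$.

The next lemma is where the Tits lift enters.

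**Lemma 2.** *Let $w\in W$ satisfy $w^{-1}(I)\subset\Delta$. There is a homomorphism of algebraic groups $\lambda:T\to T$ such that*
$$w\bigl([n_w^{-1}x]\bigr)\equiv\lambda(z)\,[x]\pmod Z$$
*for all generic $z\in Z$, all $v\in\mathcal U_I$ and all $x\in S_c(zv)$.*

Both brackets are defined by Lemma 1, because $zv$ and $n_w^{-1}zvn_w$ lie in $B$.

*Proof.* Let $\alpha\in\Delta$ and $t\in T$, and suppose that $\alpha(t)\ne1$. Put
$$\kappa=\kappa_\alpha(t),\qquad a=\frac{\alpha(t)^{-1}-1}{\kappa},\qquad \nu=\phi_\alpha\begin{pmatrix}1&0\\a&1\end{pmatrix}\in N .$$
Modulo the unipotent radical of the minimal parabolic subgroup attached to $\alpha$, we have $\sigma(t)\equiv t\,u_\alpha(\kappa)$. Multiplying matrices gives
$$\nu^{-1}\,t\,u_\alpha(\kappa)\,\nu=t\,\phi_\alpha\begin{pmatrix}\alpha(t)^{-1}&\kappa\\0&\alpha(t)\end{pmatrix}\in s_\alpha(t)U .$$
So $\nu^{-1}\sigma(t)\nu$ lies in $s_\alpha(t)U\cap Nn_cN$. By Lemma 1 it equals $\sigma(s_\alpha t)$. Moreover
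$$\nu\in U\,\alpha^\vee(-a^{-1})\,n_\alpha U,\qquad -a^{-1}=\frac{\kappa_\alpha(t)}{1-\alpha(t)^{-1}} .$$

Put $\Phi_w=\{\beta>0:w^{-1}\beta<0\}$. The hypothesis on $w$ gives
$$\Phi_w=(\Phi^+\setminus\Phi_I)\cap w(\Phi^-\setminus\Phi_{w^{-1}I}).$$
So $\Phi_w$ is disjoint from $\Phi_I$ and stable under the Weyl group $W_I$ of $L$.

For generic $z$ we can therefore apply the first paragraph successively along a reduced word for $w$. We obtain $\nu\in N$ with $\nu^{-1}\sigma(z)\nu=\sigma(w^{-1}z)$ and
$$\nu\in U\,\lambda(z)\prod_{\beta\in\Phi_w}\beta^\vee\bigl(1-\beta(z)^{-1}\bigr)^{-1}\,n_wU. \tag{4}$$
Here $\lambda$ is a product of $W$-conjugates of the homomorphisms $\alpha^\vee\circ\kappa_\alpha$, and it does not depend on $z$.

The value $\beta(z)$ is constant on each $W_I$-orbit in $\Phi_w$. The sum of the coroots in an orbit is $W_I$-invariant, so it is a cocharacter of $Z$. Hence *the product over $\Phi_w$ in (4) lies in $Z$.*

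Finally, write $x=bN$ and $n_w^{-1}x=b'N$ with $b,b'\in B$. The element $\nu'=b^{-1}n_wb'$ lies in $N$. By Lemma 1 it also satisfies $\nu'^{-1}\sigma(z)\nu'=\sigma(w^{-1}z)$. By (3), the centraliser of $\sigma(z)=b^{-1}zvb$ lies in $B$, so it meets $N$ trivially. Thus $\nu'=\nu$. Since
$$\nu'\in U\,[x]^{-1}w([n_w^{-1}x])\,n_wU,$$
comparison with (4) proves the lemma. ∎

## 4. The counting function

We first choose the numbering of $\Delta$ so that, for some initial segment $y=s_1\cdots s_j$ of $c$ and some $k\ge1$,
$$c=y\,F(y)\cdots F^{k-1}(y),\qquad F^k(y)=y,\qquad \ell=jk. \tag{5}$$

Suppose that the components of the Dynkin diagram are not of type $A_{2n}$. Then every automorphism of a component fixes a node, so the diagram has an $F$-stable two-colouring. List the nodes of one colour first, and take $y=c$ and $k=1$.

If the components are of type $A_{2n}$, all $F$-orbits on $\Delta$ have the same size $k$. Take $y$ to be a product of one reflection from each orbit.

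In both cases $F(c)=y^{-1}cy$. Consider the Deligne–Lusztig variety
$$Y=\{x\in G/N : x\xrightarrow{\,y\,}Fx\},$$
which is stable under $F^k$. Define a class function on $G^F$ by
$$f(h)=\#\{x\in Y : F^kx=hx\}.$$

**Proposition 3.** *The function $f$ is a linear combination of irreducible characters $\chi$ with $o(\chi)\mid e$.*

*Proof.* The map $h^{-1}F^k$ is a Frobenius endomorphism of $Y$. So $f(h)$ is its alternating trace on $H_c^*(Y)$.

Decompose the cohomology according to the characters $\theta$ of $T^{yF}$, which acts on $Y$ on the right. On $T$ we have $(yF)^k=cF^k$, so $F^k$ acts on $T^{yF}$ as $c^{-1}$. It permutes the $\theta$-parts accordingly, and only the $c$-invariant $\theta$ contribute to the trace. Since $F^k$ commutes with $G^F$, each contribution is a linear combination of irreducible characters occurring in that $\theta$-part.

It remains to show that a $c$-invariant $\theta$ satisfies $\theta^e=1$. We have
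$$(1-c)\omega_i=s_1\cdots s_{i-1}\alpha_i\in\alpha_i+\sum_{i'<i}\mathbb Z\alpha_{i'},$$
so $(1-c)X(T)=\mathbb Z\Phi$. Hence $e(1-c)^{-1}$ is an endomorphism of $T$. It commutes with $yF$, because $c$ does. So every $e$-th power in $T^{yF}$ has the form $t\,c(t)^{-1}$ with $t\in T^{yF}$, and $\theta$ is trivial on it. ∎

Now let $g,w,v$ be as in §1.2.

**Proposition 4.** *Let $\eta\in Z^{F_w}$, and suppose that $z=\eta^e$ is generic. Then*
$$f({}^gz\cdot m)=\gamma^M_{u_M}(m)\qquad\text{for every unipotent }m\in M^F.$$
*In particular, taking $M=G$ and $z=1$, the function $f$ agrees with $\gamma^G_u$ on unipotent elements.*

*Proof.* **Step 1: rewriting the count.** Let $F_w$ act on $G/N$ by $F_wx=n_wFx$, so that $F(gx)=gF_wx$. For $h\in G^{F_w}$,
$$f({}^gh)=\#\{x : x\xrightarrow{\,y\,}F_wx,\ F_w^kx=hx\}.$$
By (5), each $x\in S_c(h)$ determines a unique chain
$$x=x^0\xrightarrow{\,y\,}x^1\xrightarrow{F(y)}\cdots\xrightarrow{F^{k-1}(y)}x^k=hx .$$
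Put $\tau_hx=x^1$. Both $\tau_hx$ and $F_wx$ lie in $S_{F(c)}(h)$, and $\tau_{aha^{-1}}(ax)=a\tau_hx$ for $a\in G$. We claim that
$$f({}^gh)=\#\{x\in S_c(h) : F_wx=\tau_hx\}. \tag{6}$$

A point counted by $f$ gives the chain $x^i=F_w^ix$, so it is counted on the right. Conversely, suppose that $F_wx^0=x^1$. The chains $(F_wx^0,\dots,F_wx^k)$ and $(x^1,\dots,x^k,hx^1)$ have the same labels and the same ends, so they coincide. Thus $F_w^kx=hx$, and (6) follows.

Put $C=C_L(v)$. By Lemma 1 and (3), $C$ acts simply transitively on each of $S_c(zv)$ and $S_{F(c)}(zv)$, provided that these sets are non-empty. The same holds with $\eta$ in place of $z$, since $\eta$ is also generic.

**Step 2: the set counted in (6) is non-empty for $h=zv$.** Call a pair $(\zeta,t)\in Z^{F_w}\times T$ *admissible* if $\zeta$ is generic and
$$\alpha(t)\kappa_\alpha(\zeta)=1\qquad\text{for all }\alpha\in I.$$
For such a pair, $t\sigma(\zeta)t^{-1}\in\zeta\,\mathcal U_IV$. By (3) and Lemma 1, there is $x\in S_c(\zeta v)$ with $[x]=t$. Write $\tau=\tau_{\zeta v}$, and define $a\in C$ by
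$$F_wx=a\,\tau x .$$

We compute the $T$-component of $a$ modulo $Z$. If $x=bN$ with $b\in B$, then $\tau x=b\,\sigma_1(\zeta)\cdots\sigma_j(\zeta)N$. Hence
$$[\tau x]=t\,\mu(\zeta),\qquad\text{where }\mu=\prod_{i\le j}\alpha_i^\vee\circ\omega_i .$$
Apply Lemma 2 to the Coxeter element $F(c)$ and the point $F_wx$. Since $[n_w^{-1}F_wx]=F(t)$, it gives
$$[F_wx]\equiv F_w(t)\lambda(\zeta)^{-1}\pmod Z .$$
So the $T$-component of $a$ is congruent modulo $Z$ to
$$d(\zeta,t)=F_w(t)\,t^{-1}\lambda(\zeta)^{-1}\mu(\zeta)^{-1}.$$
By (F1), it follows that $d(\zeta,t)\in Z(L)$, and that $a\in C^\circ$ if $d(\zeta,t)\in Z$.

The map $d$ is a group homomorphism. Since the simple roots are linearly independent, we can choose $t$ with $(\eta,t)$ admissible. Then $(z,t^e)$ is admissible, and
$$d(z,t^e)=d(\eta,t)^e\in Z .$$
For this pair, therefore, $a\in C^\circ$. By Lang's theorem, $a=F_w(l)^{-1}l$ for some $l\in C^\circ$. The point $x_*=lx\in S_c(zv)$ then satisfies $F_wx_*=\tau_{zv}x_*$.

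**Step 3: counting.** Write $m={}^gv'$ with $v'\in L^{F_w}$ unipotent.

Suppose that $v'$ is not regular in $L$. Then $zv'$ is conjugate to an element $zv''$, where $v''\in U_L$ has a zero coordinate at some $\alpha\in I$. As $\alpha(z)=1$, conjugation by $B$ preserves this vanishing. Since $\kappa_\alpha(z)\ne0$, the element $zv''$ is not $B$-conjugate to $\sigma(z)$. By Lemma 1, $S_c(zv')$ is empty, and both sides of the asserted identity vanish.

Suppose that $v'$ is regular. Then $l\mapsto lx_*$ is a bijection from $\{l\in L:lvl^{-1}=v'\}$ onto $S_c(zv')$. The condition in (6) becomes
$$F_w(l)\,\tau_{zv}x_*=l\,\tau_{zv}x_* .$$
Here $l^{-1}F_w(l)$ lies in $C$, which acts freely. So the condition says that $F_w(l)=l$. The number of such $l$ is $\gamma^M_{u_M}(m)$. ∎

## 5. Proof of Theorem A

Write ${}^*R={}^*R^G_{M\subset Q}$. By (F3), both sides of the theorem vanish outside the unipotent elements. Fix a unipotent element $m\in M^F$.

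### 5.1. Large $q$

Suppose first that the following holds:
$$\text{there is }\eta\in Z^{F_w}\text{ such that }\eta^e\text{ is generic.} \tag{$*$}$$
Put $s={}^g(\eta^e)$. It is an $e$-th power in $Z(M)^F$, and $C_G(s)=M$. Then
$$
\begin{aligned}
{}^*R\gamma_u^G(m)&={}^*Rf(m)&&\text{by (F3) and the last assertion of Proposition 4,}\\
&={}^*Rf(sm)&&\text{by (F4) and Proposition 3,}\\
&=f(sm)&&\text{by (F3),}\\
&=\gamma^M_{u_M}(m)&&\text{by Proposition 4.}
\end{aligned}
$$
The same $s$ serves for every $Q$, and $f(sm)$ does not involve $Q$. This proves Theorem A under $(*)$.

Condition $(*)$ holds once $q$ exceeds a bound depending only on $\Phi$. Indeed, $|Z^{F_w}|\ge(q-1)^{\dim Z}$. Suppose that $\eta\in Z^{F_w}$ satisfies $\beta(\eta)^e=1$ for some $\beta\notin\Phi_I$. Then the same equation holds for every root in the $wF$-orbit of $\beta$. So $\eta$ lies in one of at most $|\Phi|$ proper closed $F_w$-stable subgroups of $Z$. Their numbers of components are bounded in terms of $\Phi$. Together they therefore have $O(q^{\dim Z-1})$ rational points.

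### 5.2. All $q$

Let $r\ne p$ be a large prime. Equip $G^r$ with the Frobenius endomorphism
$$\hat F(a_1,\dots,a_r)=(Fa_r,Fa_1,\dots,Fa_{r-1}).$$
It permutes the quasi-simple factors transitively, and the exponent $e$ is unchanged. Use the subgroups $M^r\subset Q^r$, and embed $u,g,w,v,m$ diagonally. The construction of §1.2 then produces the diagonal element $u_M$.

The $\hat F_w$-fixed points of $Z^r$ are the tuples $(\eta,F_w\eta,\dots,F_w^{r-1}\eta)$ with $\eta\in Z^{F_w^r}$. The $e$-th power of such a tuple is generic exactly when $\eta^e$ is generic. The count above, applied to $F_w^r$, shows that $(*)$ holds for $(G^r,\hat F)$ when $r$ is large. So Theorem A holds for this group.

By the definition of Lusztig restriction, ${}^*R\gamma_u^G(m)=\Lambda(a,Y_Q)$, where $a$ is the automorphism $x\mapsto uxm^{-1}$. It has $p$-power order. The cyclic shift $\epsilon$ acts on $Y_{Q^r}$ and commutes with $a$. Its fixed locus is $Y_Q$. By (F2),
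$$\Lambda(a,Y_Q)=\Lambda(a\epsilon,Y_{Q^r})\equiv\Lambda(a,Y_{Q^r})=\gamma^{M^r}_{u_M}(m)\equiv\gamma^M_{u_M}(m)\pmod r .$$
The first congruence holds because both numbers are integers and the eigenvalues of $\epsilon$ are $r$-th roots of unity. For the second, let $\epsilon$ act on the finite set counted by $\gamma^{M^r}_{u_M}(m)$. Its fixed points form the set counted by $\gamma^M_{u_M}(m)$.

Since $r$ is arbitrarily large, ${}^*R\gamma_u^G(m)=\gamma^M_{u_M}(m)$. The number $\Lambda(a,Y_{Q^r})$ is independent of $Q$ by §5.1, so the same congruences show that $\Lambda(a,Y_Q)$ is too. This completes the proof of Theorem A. ∎

## 6. Comparison with Bonnafé's formulation

Now let $G$ again be any connected reductive group. We take from [B] only the definition of the class $u_{M,z_M}$, including the facts that make the definition meaningful.

### 6.1. The homomorphism $\varphi$

Let $I\subset\Delta$, and let $v\in\mathcal U_I$ be the image of $u$ in $L$. Put
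$$C=C_L(v),\qquad A=C/C^\circ=Z(L)/Z,\qquad \mathcal W=(N_G(L)\cap C_G(v))/C^\circ .$$
The variety $\tilde{\mathbf X}'_0$ of [B, §3] can be written as
$$X'=G\times_{C^\circ V}ZvV,\qquad\text{with }\ \pi:X'\to G,\quad \pi(a*h)=aha^{-1}.$$
It is finite and surjective over $X=G\times_PZ\mathcal OV$, where $\mathcal O$ is the class of $v$ in $L$.

The points $a*zv$ with $z$ generic form a dense open subset of $X'$. The group $\mathcal W$ acts on it by
$$(a*zv)\cdot n=an*(n^{-1}zn)v .$$
This action extends uniquely to the open set $X'_{\min}$ of points whose image under $\pi$ is regular. By density, the extended action preserves $\pi$ and commutes with $G$, and elements of $Z(G)$ act by left translation. Let $H\subset\mathcal W$ be the stabiliser of $1*u$.

For the Levi subgroups that Bonnafé calls cuspidal, $A=C_G(v)/C_G(v)^\circ$ and $\mathcal W=\mathcal W^\circ\times A$, where $\mathcal W^\circ$ is the image of $N_G(L)\cap C_G(v)^\circ$. By definition, $\varphi=\varphi^G_{L,v}:\mathcal W^\circ\to A$ is the homomorphism whose graph is $H$.

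Let $w\in W$ satisfy $w(I)=I$. By (1) and (F1), there is $\dot w\in n_wU_L$ centralising $v$, and it is unique modulo $C^\circ$. These elements represent the cosets of $A$ in $\mathcal W$.

**Proposition 5.** $H=\{\dot wC^\circ : w(I)=I\}$.

*Proof.* Suppose that $aha^{-1}=u$ with $h\in ZvV$. Then $h\in vV$ is regular unipotent, so $a\in B$. Projecting to $L$ gives $a\in CV=Z(G)C^\circ V$. Hence
$$\pi^{-1}(u)=\{a*u:a\in Z(G)\},$$
and $A$ acts simply transitively on this fibre. It therefore suffices to show that each $\dot w$ fixes $1*u$.

The cover $\tilde G\to G$ induces a morphism between the varieties $X'_{\min}$, and this morphism commutes with $\dot w$ by density. So we may assume that $G$ is semisimple and simply connected. Lemmas 1 and 2, which do not involve $F$, then apply.

Let $E=X'_{\min}\cap\pi^{-1}(Nn_cN)$, a $\mathcal W$-stable subvariety. For $\xi=a*h\in E$ we have $a^{-1}N\in S_c(h)$. By Lemma 1 and the inclusion $C^\circ V\subset ZU$, the formula
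$$\delta(\xi)=[a^{-1}N]\,Z$$
defines a morphism $E\to T/Z$. Let $z(\xi)$ be the $Z$-component of $h$. When $z(\xi)$ is generic, Lemma 2 says that
$$w\bigl(\delta(\xi\cdot\dot w)\bigr)=\lambda(z(\xi))\,\delta(\xi). \tag{7}$$

In $X$, the point $1*\sigma(1)$ lies in the closure of the set of points $1*\sigma(z)$ with $z$ generic. The map $X'\to X$ is closed and surjective. So some point $\xi_1\in E$ above $1*\sigma(1)$ lies in the closure of the set where (7) holds. Since $z(\xi_1)=1$, we get
$$w\bigl(\delta(\xi_1\cdot\dot w)\bigr)=\delta(\xi_1).$$

By (F1), $\sigma(1)=bub^{-1}$ for some $b\in U$. The fibre $\pi^{-1}(\sigma(1))$ consists of the points $ab*u$ with $a\in Z(G)$, and $\delta(ab*u)=a^{-1}Z$. On this fibre, $\delta$ is therefore injective and takes $w$-invariant values. Hence $\xi_1\cdot\dot w=\xi_1$. Since $\xi_1$ is a $G$-translate of $1*u$, the proposition follows. ∎

### 6.2. Proof of Theorem B

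We recall the definition of Bonnafé's class [B, §15]. Let $M_0$ be an $F$-stable Levi subgroup of an $F$-stable parabolic subgroup of $M$, minimal subject to
$$Z(M)/Z(M)^\circ\xrightarrow{\ \sim\ }Z(M_0)/Z(M_0)^\circ .$$
Projection along the unipotent radical gives a bijection $\rho$ from the regular unipotent classes of $M^F$ to those of $M_0^F$. It commutes with twisting by $H^1(F,Z(M)/Z(M)^\circ)$.

Write $M_0={}^{g_0}L$, where $L$ is now a standard cuspidal Levi subgroup with $F(I)=I$, and $g_0^{-1}F(g_0)$ represents an element $w_M\in\mathcal W^\circ$. The class $u_{M,z_M}$ is the twist of $\mathrm{res}^G_M[u]=\rho^{-1}[{}^{g_0}v]$ by $\varphi(w_M)$. Equivalently, it is $\rho^{-1}[{}^{g_1}v]$ for any $g_1\in g_0L$ such that $g_1^{-1}F(g_1)$ represents $w_M\varphi(w_M)\in H$.

By Proposition 5 and Lang's theorem, we may take $g_1^{-1}F(g_1)=\dot w\in n_wU_L$ for some $w$ with $w(I)=I$. Lang's theorem in $U_L$ gives $b\in U_L$ such that $g=g_1b$ satisfies $g^{-1}F(g)=n_w$. Then
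$${}^{g_1}v={}^g(b^{-1}vb),\qquad b^{-1}vb\in\mathcal U_I^{F_w}.$$
So ${}^{g_1}v$ is the element $u_{M_0}$ of §1.2.

Theorem A for $M$, with $w=1$, shows that ${}^*R^M_{M_0}$ induces $\rho$. Transitivity and Theorem A for $G$, including independence of the parabolic subgroup, give
$$\gamma^{M_0}_{\rho[u_M]}={}^*R^M_{M_0}\,{}^*R^G_M\,\gamma_u^G={}^*R^G_{M_0}\gamma^G_u=\gamma^{M_0}_{u_{M_0}} .$$
Thus $[u_M]=\rho^{-1}[{}^{g_1}v]$, which is Bonnafé's class. ∎

### 6.3. The table

Proposition 5 says that **$\varphi(w)$ is the component of $C_G(v)$ containing $\dot w$.** This also recovers the table in [B, §12]. Each entry is the value at a reflection of $N_G(L)/L$, and it can be computed in the subdiagram formed by $I$ and one further node. Two families occur.

*The group $\mathrm{SL}_{2d}$, with two blocks of size $d$.* Here $v$ consists of two equal Jordan blocks, and
$$n_w=\begin{pmatrix}0&1_d\\(-1)^d1_d&0\end{pmatrix}$$
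centralises it. The component of an element of $C_G(v)$ is given by its determinant on the plane $\ker(v-1)$. Hence $\varphi(w)=(-1)^{d-1}$.

*The group $\mathrm{Spin}_n$, with $L$ of type $\mathrm{GL}_2\times\mathrm{SO}_{n-4}$, for $n=5,7,8,10$.* In the usual coordinates, $w$ is the reflection in the highest root $\varepsilon_1+\varepsilon_2$. Let $w'$ change the sign of $\varepsilon_2$, and also of the last coordinate if $n$ is even. Then $w=w's_\alpha w'$ with $\alpha=\varepsilon_1-\varepsilon_2$, and the lengths add. So
$$n_w=(n_{w'}n_\alpha n_{w'}^{-1})\,n_{w'}^2 .$$
The first factor lies in the $\mathrm{SL}_2$ of the highest root, which is contained in $C_G(v)^\circ$. The second is
$$n_{w'}^2=\prod_{\beta\in\Phi_{w'}}\beta^\vee(-1),\qquad\text{where}\quad\sum_{\beta\in\Phi_{w'}}\beta^\vee=(\lceil n/2\rceil-2)\cdot2\varepsilon_2 .$$
The element $(2\varepsilon_2)(-1)$ generates the kernel of $\mathrm{Spin}_n\to\mathrm{SO}_n$ and does not lie in $Z$. Writing $-1$ for its class in $A$, we obtain
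$$\varphi(w)=(-1)^{\lceil n/2\rceil}.$$

These values agree with the table. For $n=10$, the worked computation in the arXiv version of [B] ends with $1$, whereas its table gives $-1$. The table is correct.
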